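\documentclass[reqno, 10pt, a4paper]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\F{\mathbb{F}}
\newcommand\Fq{\F_q}
\newcommand\E{\mathbb{E}}
\newcommand\II{\mathbb{I}}
\newcommand\UU{\mathbb{U}}
\newcommand\M{\mathcal{M}}
\newcommand\OO{\mathcal{O}}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{Lower bounds on the first gap in the numbers of rational points on curves over finite fields}
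\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fixed finite field $\Fq$ and large $g$, we study the smallest non-negative integer that is not the number of rational points of a genus-$g$ curve over $\Fq$. Anbar and Stichtenoth showed that it grows linearly with $g$. Using class field theory, we first bound the slope from below by a constant times $\log q$, for all $q$. We then determine the order of magnitude of the slope when $q$ is a square: for all large $g$, every integer from $0$ to $\bigl(\frac{\sqrt q-1}{2+\log 4/\log q}-\eps\bigr)g$ is the exact number of points of a genus-$g$ curve. By the Drinfeld--Vl\u adu\c t bound this is optimal up to a factor that tends to $2$ as $q$ grows. The proof uses a local limit theorem for random double covers of Shimura curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M_q(g)$ be the set of integers that occur as the number of rational points of a curve\footnote{Curves are assumed to be smooth, projective and geometrically irreducible.} of genus $g$ over the finite field $\Fq$. Most of the work on this set concerns its largest element $N_q(g)$. When $q$ is fixed and $g$ tends to infinity, the Drinfeld--Vl\u adu\c t bound \cite{DV} says that $N_q(g)\le(\sqrt q-1+o(1))g$. In the other direction, Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{EHKPWZ} answered a question of Serre by proving that $A^-(q)=\liminf_{g\to\infty} N_q(g)/g$ is positive. They showed that $A^-(q)$ is at least a constant times $\log q$, and that for square $q$ it is at least
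\begin{equation}\label{eq:gamma}
\gamma_q=\frac{\sqrt q-1}{2+\sigma_q},\qquad\text{where}\quad
\sigma_q=\begin{cases}\log 4/\log q&\text{if $q$ is odd;}\\ \log 2/\log q&\text{if $q$ is even.}\end{cases}
\end{equation}
These results produce curves with \emph{at least} a given number of points, and they do not tell us which integers below $N_q(g)$ occur. Stichtenoth \cite{Sti} proved that each $N\ge0$ lies in $\M_q(g)$ once $g$ is large. Anbar and Stichtenoth \cite{AS} then proved that $\M_q(g)$ contains an initial interval whose length is linear in $g$. In other words, if we put
\[
L_q(g)=\min\{N\ge 0 : N\notin\M_q(g)\}\qquad\text{and}\qquad \alpha(q)=\liminf_{g\to\infty}\frac{L_q(g)}{g},
\]
then $0<\alpha(q)\le A^-(q)\le\sqrt q-1$. This leaves the size of $\alpha(q)$ open, and we know of no earlier lower bound that tends to infinity with $q$. Does the initial interval make up a proportion of $[0,N_q(g)]$ that is bounded below independently of $q$? In this paper we show that it does when $q$ is a square.\\

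Like the curves in \cite{EHKPWZ}, ours are double covers of a curve $Y$ with many points. Suppose that $Y$ has genus $h$ and $n$ rational points. The direct way to control the number of points on a double cover is to decide, for each of these $n$ points, whether it splits. In Section~\ref{sec:cft} we show that this adds about $n/\log_2 q$ to the genus. Applied to Serre's class field towers, it gives $\alpha(q)\ge c\log q$ for all $q$, with an absolute constant $c>0$ (see Theorem~\ref{T:log}).\\

One should not expect more from the direct method, because there are $2^n$ splitting patterns and only about $q^b$ possible branch divisors of degree $b$. When $n$ is close to $h\sqrt q$, we have to reach an exact number of split points with a family of covers that is far too small to realize every pattern. Section~\ref{sec:llt} supplies the tool for this, a local limit theorem for the sum of the coordinates of a product of several random sign vectors. Point counts in families over a fixed field have been studied by Kurlberg and Rudnick \cite{KR} and many others, and Kurlberg and Wigman \cite{KW} found families with Gaussian statistics. Those results rest on the asymptotic independence of the contributions of all the rational points of the base, which is not available here.\\

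In Section~\ref{sec:shimura} we apply the local limit theorem to Shimura curves and obtain our main result, Theorem~\ref{T:main}: for every square $q$,
\[
\gamma_q\le\alpha(q)\le\sqrt q-1 .
\]
So the bound \eqref{eq:gamma} for the \emph{largest} element of $\M_q(g)$ also holds for the \emph{first gap}. The two sides differ by a factor less than $8/3$, and this factor tends to $2$ as $q$ grows. We do not determine $\alpha(q)$ exactly; see Section~\ref{SS:remarks}.

\section{Lower bounds from class field theory}\label{sec:cft}

The aim of this section is the following result, which holds for every finite field.

\begin{theorem}\label{T:log}
There is an absolute constant $c>0$ such that $\alpha(q)\ge c\log q$ for every prime power $q$.
\end{theorem}

Throughout the paper $q$ is fixed, and implied constants may depend on it. We write $Y$ for a curve over $\Fq$, with function field $K$, genus $h$ and $n=\#Y(\Fq)$. We write $r$ for the $2$-rank of the finite group $(\Jac Y)(\Fq)$. Then $r\le 2h$, and $r\le h$ if $q$ is even, so that
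\begin{equation}\label{eq:rank}
r/\log_2 q\le\sigma_q h .
\end{equation}

Let $\II$ be the id\`ele group of $K$ and let $\UU=\prod_v\OO_v^\times$. By a \emph{character} of $Y$ we mean a continuous homomorphism $\chi\colon\II/K^\times\to\{\pm1\}$. For a place $P$, we let $\chi(P)$ be the value of $\chi$ on a uniformizer at $P$ if $\chi$ is unramified there, and we put $\chi(P)=0$ otherwise. The unramified characters are the homomorphisms $\Pic Y\to\{\pm1\}$, and there are $2^{r+1}$ of them. By class field theory, a character whose conductor has degree $b>0$ corresponds to a geometrically irreducible double cover $Y_\chi\to Y$. The conductor-discriminant formula and the decomposition law give
\begin{equation}\label{eq:cover}
g(Y_\chi)=2h-1+\frac b2\qquad\text{and}\qquad \#Y_\chi(\Fq)=n+\sum_{P\in Y(\Fq)}\chi(P).
\end{equation}

A double cover can have an odd number of points only if some rational point ramifies. We therefore work with a set $S\subseteq Y(\Fq)$ whose complement has $\nu\in\{0,1\}$ elements, and we put $s=\#S=n-\nu$.

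Following Naor and Naor \cite{NN}, we say that a random vector $x\in\{\pm1\}^S$ is \emph{$\eta$-biased} if
\[
\Bigl|\,\E\prod_{P\in A}x(P)\Bigr|\le\eta\qquad\text{for every non-empty $A\subseteq S$.}
\]
All our random variables take finitely many values.

\begin{proposition}\label{P:bias}
There is a constant $B$, depending only on $q$, with the following property. Let $Y$ and $S$ be as above, and let $b$ be an even integer such that
\[
\eta(b)=B\,(h+n+1)^2\,2^r q^{-b/2}
\]
is at most $1$. Put $e=b-\nu$ if $q$ is odd and $e=b/2-\nu$ if $q$ is even. Then $e\ge2$, and there is a random character $\chi$ of $Y$ such that\textup{:}
\begin{enumerate}
\item the conductor of $\chi$ always has degree $b$, and its support consists of one place of degree $e$ together with $Y(\Fq)\setminus S$\textup{;}
\item the vector $(\chi(P))_{P\in S}$ is $\eta(b)$-biased.
\end{enumerate}
\end{proposition}

\begin{proof}
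By the Weil bound, $Y$ has $q^e+O((h+1)q^{e/2})$ points over $\F_{q^e}$, and $O((h+1)q^{e/2})$ of them are defined over a smaller extension of $\Fq$. The hypothesis gives $q^e\ge B(h+1)^2/q$. So if $B$ is large, then $e\ge2$ and $Y$ has at least $q^e/(2e)$ places of degree $e$.

We first describe the local behavior that we allow. Call a homomorphism $\OO_v^\times\to\{\pm1\}$ \emph{minimal} if it is non-trivial and, in case $q$ is even, trivial on $1+\mathfrak m_v^2$. For odd $q$ there is exactly one minimal homomorphism, and its conductor exponent is $1$. For even $q$, choose a uniformizer $z$ at $v$. The minimal homomorphisms are then obtained by composing $u\mapsto (u^{-1}\,du/dz)(v)$ with a non-trivial additive character of the residue field, and their conductor exponent is $2$.

If $\nu=1$, fix a minimal homomorphism at the point of $Y(\Fq)\setminus S$. Let $\Omega$ be the set of homomorphisms $\omega=\prod_v\omega_v\colon\UU\to\{\pm1\}$ that have this fixed component (if $\nu=1$), a minimal component at exactly one place of degree $e$, and trivial components elsewhere. Any character of $Y$ that extends an element of $\Omega$ satisfies~(1).

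Let $V$ be the group of classes modulo $K^{\times2}$ of functions that have even valuation at every place outside $S$. Let $V_0\subseteq V$ be the subgroup where all valuations are even. The map $f\mapsto\frac12\divi f$ sends $V_0$ to $(\Jac Y)(\Fq)[2]$, and its kernel consists of the classes of constants. Hence $\#V_0\le2^{r+1}$. If $f\in V$ and $v\notin S$, then $f$ is a unit $u_v$ times a square in $K_v$, and $u_v$ is determined up to the square of a unit. So each $\omega\in\Omega$ defines a homomorphism $V\to\{\pm1\}$ by $\omega(f)=\prod_{v\notin S}\omega_v(u_v)$. We put
\[
\mu(f)=\frac1{\#\Omega}\sum_{\omega\in\Omega}\omega(f).
\]
If $f$ is the class of a constant then $\mu(f)=1$. Indeed, constants are squares when $q$ is even, and for a non-square constant $f$ and odd $q$ we have $\omega(f)=(-1)^{e+\nu}=(-1)^b=1$. We claim that for all other $f\in V$,
\begin{equation}\label{eq:mu}
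\mu(f)=O\bigl((h+n+1)\,q^{-b/2}\bigr).
\end{equation}
The fixed component affects only the sign of $\mu(f)$, so we may ignore it.

Suppose $q$ is odd. Then $K(\sqrt f)$ is the function field of a curve $Y'$ of genus at most $2h+n/2$. Let $\psi$ be the corresponding character. The minimal homomorphism at a place $Q$ of degree $e$ sends $f$ to $\psi(Q)$, and
\[
\sum_{\deg Q\,\mid\, e}\deg Q\cdot\psi(Q)^{e/\deg Q}=\#Y'(\F_{q^e})-\#Y(\F_{q^e})=O\bigl((h+n+1)q^{e/2}\bigr).
\]
The places of degree less than $e$ contribute $O((h+1)q^{e/2})$ to this sum. Dividing by $e$ times the number of places of degree $e$ gives \eqref{eq:mu}.

Suppose $q$ is even. Since $f$ is not a square, the differential $df/f$ is non-zero. Its poles are simple and lie in $S$, so it vanishes at no more than $(2h+n)/e$ places of degree $e$. At a place $Q$ of degree $e$ we have $df/f=du_Q/u_Q$. If this differential does not vanish at $Q$, then the average of $\omega_Q(u_Q)$ over the minimal homomorphisms $\omega_Q$ is $-1/(q^e-1)$. Therefore $\mu(f)=O((h+n+1)q^{-e})$, which is again \eqref{eq:mu}.

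By \eqref{eq:mu}, we can take $B$ so large that $\#V_0\cdot|\mu(f)|\le\eta(b)/2$ whenever $f\in V$ is not the class of a constant. Let $\Omega_0$ be the set of $\omega\in\Omega$ that are trivial on $V_0$. By orthogonality, for every $f\in V$ we have
\begin{equation}\label{eq:orth}
\frac{\#V_0}{\#\Omega}\sum_{\omega\in\Omega_0}\omega(f)=\sum_{f_0\in V_0}\mu(ff_0).
\end{equation}
For $f=1$ the right-hand side is at least $1-\eta(b)/2\ge1/2$, so $\Omega_0$ is not empty. For $f\notin V_0$ it has absolute value at most $\eta(b)/2$. Taking the quotient, we find that
\begin{equation}\label{eq:cond}
\Bigl|\frac1{\#\Omega_0}\sum_{\omega\in\Omega_0}\omega(f)\Bigr|\le\eta(b)\qquad\text{for all $f\in V\setminus V_0$.}
\end{equation}

Every $\omega\in\Omega_0$ extends to a character of $Y$. To see this, let $u\in\UU$ be of the form $fa^2$ with $f\in K^\times$ and $a\in\II$. Then the class of $f$ lies in $V_0$, and $\omega(u)=\omega(f)=1$. So $\omega$ factors through the image of $\UU$ in the $\F_2$-vector space $\II/K^\times\II^2$, and it extends to the whole space. The extension is continuous because $\UU$ is open in $\II$. The set of all extensions is a coset of the group of unramified characters.

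Now choose $\omega$ uniformly in $\Omega_0$, and then choose $\chi$ uniformly among its extensions. Let $A\subseteq S$ be non-empty. If the class of $\sum_{P\in A}P$ is not in $2\Pic Y$, then some unramified character is $-1$ on it, and $\E\prod_{P\in A}\chi(P)=0$. Otherwise there is a function $f$ whose valuation is odd exactly at the points of $A$, and its class lies in $V\setminus V_0$. Since $\chi$ is trivial on the principal id\`ele $f$, we have $\prod_{P\in A}\chi(P)=\omega(f)$. In this case (2) follows from \eqref{eq:cond}.
\end{proof}

\begin{corollary}\label{C:all}
There is a constant $B'$, depending only on $q$, such that for every curve $Y$ and all integers $N$ and $g$ with
\[
0\le N\le 2n\qquad\text{and}\qquad g\ge 2h+\frac{n+r}{\log_2q}+B'\log(h+n+2),
\]
the curve $Y$ has a double cover of genus $g$ with exactly $N$ rational points.
\end{corollary}

\begin{proof}
Choose $S$ with $\nu\equiv N\bmod 2$, and let $b=2(g-2h+1)$. If $B'$ is large then $\eta(b)\le2^{-n}$. Let $\chi$ be given by Proposition~\ref{P:bias}. For every $y\in\{\pm1\}^S$, the probability that $\chi$ agrees with $y$ on $S$ is
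\[
2^{-s}\,\E\prod_{P\in S}\bigl(1+y(P)\chi(P)\bigr)\ge2^{-s}\bigl(1-(2^s-1)\eta(b)\bigr)>0 .
\]
We take $y$ with exactly $(N-\nu)/2$ coordinates equal to $1$ and apply \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:log}}]
Serre's class field towers give an absolute constant $c_0>0$ and, for every $q$, an infinite tower $Y_0\leftarrow Y_1\leftarrow\cdots$ of unramified double covers over $\Fq$ such that the genus $h_i\ge2$ and the number of points $n_i$ of $Y_i$ satisfy $n_i\ge c_0(\log q)(h_i-1)$; see \cite[\S3.2]{EHKPWZ}. Given $N\ge0$, let $i$ be the smallest index with $2n_i\ge N$. If $i>0$ then $n_i\le2n_{i-1}<N$, so in all cases $n_i\le N+n_0$. We apply Corollary~\ref{C:all} to $Y_i$ and use the bound $r/\log_2q\le2h_i$. It shows that $N\in\M_q(g)$ for all
\[
g\ge\Bigl(\frac4{c_0}+\log 2\Bigr)\frac N{\log q}+O\bigl(\log(N+2)\bigr).
\]
The theorem follows, with $c=(4/c_0+\log2)^{-1}$.
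\end{proof}

\section{A local limit theorem for products of sign vectors}\label{sec:llt}

The proof of Corollary~\ref{C:all} needs a bias of about $2^{-s}$. For Shimura curves we can only afford a bias of $e^{-\delta s}$, where $\delta$ is a small constant. Small bias alone is not enough to control the sum of the coordinates exactly: there are small-bias distributions that are supported on few Hamming weights \cite{DILV}. We will see that the situation changes when one multiplies several independent vectors together.

Products of independent small-bias vectors were used by Bogdanov and Viola \cite{BV} and Viola \cite{Vio} as pseudorandom generators for polynomials. The repeated use of the Cauchy--Schwarz inequality below goes back to Babai, Nisan and Szegedy \cite{BNS}, and Viola and Wigderson \cite{VW} applied the resulting norms to the Hamming weight modulo an odd integer.

In this section $S$ is any finite set with $s$ elements, and $\{\pm1\}^S$ is a group under coordinatewise multiplication. We fix a real number $\delta$ with $0<\delta\le1/3$, and we let
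\begin{equation}\label{eq:k}
\text{$k=k(\delta)$ be the smallest integer with $(2/3)^k\le\delta/2$.}
\end{equation}
We also put $m=\lceil2/\delta\rceil$.

We view a subgroup $W\subseteq\{\pm1\}^S$ as an $\F_2$-vector space, on which the coordinates are linear forms. Its \emph{support} $\supp W$ is the set of coordinates that are not trivial on $W$. A set $I\subseteq S$ is \emph{free} for $W$ if the corresponding forms are linearly independent, that is, if $W\to\{\pm1\}^I$ is onto. We call $W$ \emph{$\delta$-regular} if $\dim W\ge\delta s/2$ and $\supp W$ is a disjoint union of at most $m$ free sets.

\begin{theorem}\label{T:llt}
There are constants $c_1,c_2>0$ and $s_0$, depending only on $\delta$, with the following property. Let $s\ge s_0$, let $x_0,\dots,x_k$ be independent random vectors in $\{\pm1\}^S$, and suppose that $x_0$ is $e^{-\delta s}$-biased. Suppose also that one of the following holds\textup{:}
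\begin{itemize}
\item[(a)] the vectors $x_1,\dots,x_k$ are $e^{-\delta s}$-biased\textup{;}
\item[(b)] the vectors $x_1,\dots,x_k$ are uniformly distributed on a $\delta$-regular subgroup $W$.
\end{itemize}
Let $Z=\sum_{P\in S}x_0(P)\cdots x_k(P)$. Then for every integer $t\equiv s\bmod2$ with $|t|\le s$ we have
\[
\Bigl|\Pr(Z=t)-2^{-s}\binom s{(s+t)/2}\Bigr|\le e^{-c_1s},
\]
and if $|t|\le c_2s$ then $\Pr(Z=t)>0$.
\end{theorem}

We begin by checking that there are enough subgroups to which (b) applies.

\begin{lemma}\label{L:regular}
Every subgroup $U\subseteq\{\pm1\}^S$ of dimension at least $\delta s$ contains a $\delta$-regular subgroup.
\end{lemma}

\begin{proof}
Choose a subgroup $W\subseteq U$ for which $\Phi(W)=m\dim W-\#\supp W$ is maximal. Then
\[
m\dim W\ge\Phi(U)\ge m\delta s-s\ge m\delta s/2,
\]
so $\dim W\ge\delta s/2$. For $A\subseteq\supp W$, let $\rk A$ be the rank of the coordinates in $A$ as forms on $W$. The subgroup of $W$ on which these coordinates are trivial has dimension $\dim W-\rk A$, and its support has at most $\#\supp W-\#A$ elements. The maximality of $\Phi(W)$ therefore gives $\#A\le m\rk A$. A theorem of Horn \cite{Horn} (see also \cite{Edm}) says that a finite family of vectors can be partitioned into $m$ linearly independent subfamilies if $\#A\le m\rk A$ for all subfamilies $A$. So $W$ is $\delta$-regular.
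\end{proof}

We will use small bias only through the following inequality. If $x$ is $\eta$-biased, if $T\subseteq S$, and if $u_P$ and $v_P$ are complex numbers, then expanding the product gives
\begin{equation}\label{eq:expand}
\Bigl|\,\E\prod_{P\in T}\bigl(u_P+v_Px(P)\bigr)-\prod_{P\in T}u_P\Bigr|\le\eta\prod_{P\in T}\bigl(|u_P|+|v_P|\bigr).
\end{equation}

Let $x_1',\dots,x_k'$ be copies of $x_1,\dots,x_k$, independent of each other and of all the $x_l$. For $0\le j\le k$ we define the random set
\[
T_j=\{P\in S : x_l(P)\ne x_l'(P)\text{ for all $l$ with $1\le l\le j$}\},
\]
so that $S=T_0\supseteq T_1\supseteq\dots\supseteq T_k$.

\begin{lemma}\label{L:thin}
There is a constant $a>0$, depending only on $\delta$, such that under either \textup{(a)} or \textup{(b)}, and for $s$ large in terms of $\delta$, we have
\[
\Pr\bigl(as\le\#T_k\le\delta s\bigr)\ge1-e^{-as}.
\]
\end{lemma}

\begin{proof}
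Put $y_l=x_lx_l'$. The $y_l$ are independent, and $T_l$ is the set of $P\in T_{l-1}$ with $y_l(P)=-1$.

Assume (a). Then each $y_l$ is $e^{-\delta s}$-biased. Fix $T\subseteq S$. Since $e^{\pm\delta y}=\cosh\delta\pm y\sinh\delta$ for $y\in\{\pm1\}$, inequality \eqref{eq:expand} gives
\[
\E\exp\Bigl(\pm\delta\sum_{P\in T}y_l(P)\Bigr)\le(\cosh\delta)^{\#T}+e^{-\delta s}e^{\delta\#T}\le e^{\delta^2\#T/2}+1\le2e^{\delta\#T/6}.
\]
By Markov's inequality, $|\sum_{P\in T}y_l(P)|\le\#T/3$ except with probability at most $4e^{-\delta\#T/6}$. When this holds, $y_l$ equals $-1$ on between one third and two thirds of $T$. We apply this with $T=T_{l-1}$ for $l=1,\dots,k$ in turn. We find that $3^{-k}s\le\#T_k\le(2/3)^ks\le\delta s$, except with probability at most $4k\exp(-3^{-k}\delta s/6)$.

Assume (b). Then each $y_l$ is uniform on $W$. If $I$ is free for $W$, then $\#(T_k\cap I)$ is binomially distributed with parameters $\#I$ and $2^{-k}$. By Hoeffding's inequality, for $\lambda>0$ it differs from $2^{-k}\#I$ by more than $\lambda s$ with probability at most $2e^{-2\lambda^2s}$. Note that $T_k\subseteq\supp W$. Taking $\lambda=\delta/(2m)$ and summing over the free sets that partition $\supp W$, we get $\#T_k\le2^{-k}s+\delta s/2\le\delta s$. Taking $\lambda=2^{-k-2}\delta$ and a free set of size $\dim W\ge\delta s/2$, we get $\#T_k\ge2^{-k-2}\delta s$. Both bounds fail only with probability exponentially small in $s$, at a rate that depends only on $\delta$.
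\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:llt}}]
Let $\phi(\theta)=\E\,e^{i\theta Z}$. We will show that for some $c_1>0$ and all large $s$,
\begin{equation}\label{eq:charfun}
\bigl|\phi(\theta)-(\cos\theta)^s\bigr|\le e^{-c_1s}\qquad\text{for all real $\theta$.}
\end{equation}
We use the identity $e^{i\beta y}=\cos\beta+iy\sin\beta$ for $y\in\{\pm1\}$, together with the inequalities
\[
|\cos\beta|\le e^{-(\sin\beta)^2/2}\qquad\text{and}\qquad|\cos\beta|+|\sin\beta|=\bigl(1+|\sin2\beta|\bigr)^{1/2}\le e^{|\sin2\beta|/2}.
\]
Note also that the product of $x_0$ with any sign vector independent of it is again $e^{-\delta s}$-biased.

Suppose first that $|\sin2\theta|\le\delta$. Then \eqref{eq:expand}, applied to $x_0\cdots x_k$ and $T=S$, bounds the left-hand side of \eqref{eq:charfun} by $e^{-\delta s}e^{\delta s/2}=e^{-\delta s/2}$.

Now suppose that $|\sin2\theta|>\delta$. Then $|\sin\theta|>\delta/2$, so $|\cos\theta|^s\le e^{-\delta^2s/8}$, and it is enough to show that $\phi(\theta)$ is exponentially small. Let $j$ be the smallest element of $\{1,\dots,k\}$ with $|\sin2^{j+1}\theta|\le\delta$, and let $j=k$ if there is none. With $\beta=2^j\theta$, we then have
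\begin{equation}\label{eq:beta}
|\sin\beta|>\delta,\qquad\text{and}\qquad |\sin2\beta|\le\delta\ \text{ or }\ j=k .
\end{equation}
Put $z=x_0x_{j+1}\cdots x_k$, and for $0\le l\le j$ put
\[
E_l=\E\exp\Bigl(i\theta\sum_{P\in S}z(P)\prod_{1\le w\le l}\bigl(x_w(P)-x_w'(P)\bigr)\prod_{l<w\le j}x_w(P)\Bigr),
\]
so that $E_0=\phi(\theta)$. In $E_{l-1}$, take the expectation over $x_l$ first and apply the Cauchy--Schwarz inequality to the remaining variables. The squared modulus of the inner expectation is an expectation over the pair $(x_l,x_l')$, and we obtain $|E_{l-1}|^2\le E_l$. Hence $|\phi(\theta)|^{2^j}\le E_j$.

The product $\prod_{1\le w\le j}(x_w(P)-x_w'(P))$ equals $\pm2^j$ for $P\in T_j$ and vanishes for all other $P$. We condition on $x_w$ and $x_w'$ for $1\le w\le j$. The vector $z$ is independent of these and is $e^{-\delta s}$-biased. By \eqref{eq:expand}, the conditional expectation in $E_j$ therefore has modulus at most
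\begin{equation}\label{eq:inner}
\exp\bigl(-\tfrac12(\sin\beta)^2\,\#T_j\bigr)+\exp\bigl(-\delta s+\tfrac12|\sin2\beta|\,\#T_j\bigr).
\end{equation}
By Lemma~\ref{L:thin}, with probability at least $1-e^{-as}$ we have $\#T_j\ge as$, and also $\#T_j\le\delta s$ in case $j=k$. When this happens, \eqref{eq:beta} shows that \eqref{eq:inner} is at most $e^{-a\delta^2s/2}+e^{-\delta s/2}$. Since $|\phi(\theta)|\le1$, we conclude that
\[
|\phi(\theta)|^{2^k}\le|\phi(\theta)|^{2^j}\le e^{-as}+e^{-a\delta^2s/2}+e^{-\delta s/2}.
\]
As $k$ and $a$ depend only on $\delta$, this proves \eqref{eq:charfun}.

The first assertion of the theorem follows from \eqref{eq:charfun} by Fourier inversion, because $(\cos\theta)^s$ is the characteristic function of a sum of $s$ independent uniform signs. For the second, the standard entropy bound for binomial coefficients gives
\[
2^{-s}\binom s{(s+t)/2}\ge\frac{e^{-t^2/s}}{s+1}.
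\]
If $c_2=(c_1/2)^{1/2}$, $|t|\le c_2s$ and $s$ is large, then the right-hand side is greater than $e^{-c_1s}$.
\end{proof}

\section{Lower bounds from Shimura curves}\label{sec:shimura}

For square $q$ we can now replace the logarithm in Theorem~\ref{T:log} by a bound of the correct order. Recall that $\gamma_q$ and $\sigma_q$ were defined in \eqref{eq:gamma}.

\begin{theorem}\label{T:main}
Let $q$ be a square prime power and let $\eps>0$. For all sufficiently large $g$, and for every integer $N$ with
\[
0\le N\le(\gamma_q-\eps)\,g,
\]
there is a curve of genus $g$ over $\Fq$ with exactly $N$ rational points. That is, $\alpha(q)\ge\gamma_q$.
\end{theorem}

\begin{remark}
For example, if $g$ is large then every integer from $0$ to $7g$ is the number of points of a genus-$g$ curve over $\F_{256}$, while no such curve has more than $(15+o(1))g$ points.
\end{remark}

The plan of the proof is to choose a Shimura curve $Y$ with approximately $N$ points, and then to correct the error by passing to the double cover defined by a product $\chi_0\chi_1\cdots\chi_k$ of random characters. Each factor that we take from Proposition~\ref{P:bias} adds about $r/\log_2q$ to the genus, and we have no useful upper bound for $r$ beyond \eqref{eq:rank}. We therefore distinguish two cases. If $r$ is small, we can afford $k+1$ such factors, and we use case (a) of Theorem~\ref{T:llt}. If $r$ is large, then $Y$ has many unramified characters, and twisting by these does not change the genus. We then take only $\chi_0$ from Proposition~\ref{P:bias} and use case (b).

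For the second case we need to know that most unramified characters are visible on the rational points. We prove this in Section~\ref{SS:unram}. The double covers are constructed in Section~\ref{SS:covers}.

\subsection{Unramified characters}\label{SS:unram}

We use two known facts about a curve $Y$ of genus $h\ge2$ and a finite set $\Sigma$ of places of $Y$ that contains a rational place.
\begin{itemize}
\item (The Golod--Shafarevich criterion; see \cite[\S2]{Sch}.) If the $2$-rank of $\Pic Y/\langle\Sigma\rangle$ is at least $2+2\sqrt{\#\Sigma+1}$, then $K$ has an infinite unramified Galois extension in which every place of $\Sigma$ splits completely.
\item (Ihara's inequality \cite{Iha}; see also \cite{Tsf}.) If $K$ has such an extension, then
\[
\sum_{Q\in\Sigma}\frac{\deg Q}{q^{(\deg Q)/2}-1}\le h-1 .
\]
\end{itemize}

\begin{lemma}\label{L:unram}
Suppose that $h\ge2$ and $n\ge(\sqrt q-1)(h-1)$. Let $S\subseteq Y(\Fq)$ omit at most one point, and let $U\subseteq\{\pm1\}^S$ be the group of vectors $(\chi(P))_{P\in S}$ with $\chi$ unramified. Then
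\[
\dim U\ge r-3-2\sqrt{n+2}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of $Y(\Fq)$ and one place of degree greater than $1$. The rational places alone contribute at least $h-1$ to the sum in Ihara's inequality, so the inequality fails for $\Sigma$. By the Golod--Shafarevich criterion, the space of unramified characters that are trivial on $\Sigma$ therefore has dimension less than $2+2\sqrt{n+2}$. Since $\Sigma\setminus S$ has at most two elements, the space of those that are trivial on $S$ has dimension less than $4+2\sqrt{n+2}$. The space of all unramified characters has dimension $r+1$, and the lemma follows.
\end{proof}

\subsection{Double covers with a given genus and number of points}\label{SS:covers}

\begin{proposition}\label{P:covers}
For every $q$ and every $\eps>0$ there are constants $c_3>0$ and $h_0$ with the following property. Let $Y/\Fq$ be a curve of genus $h\ge h_0$ with $n\ge(\sqrt q-1)(h-1)$ rational points. If $N$ and $g$ are integers with
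\[
|N-n|\le c_3n\qquad\text{and}\qquad g\ge(2+\eps)h+\frac r{\log_2q},
\]
then $Y$ has a double cover of genus $g$ with exactly $N$ rational points.
\end{proposition}

\begin{proof}
By \eqref{eq:k} we have $k(\delta)=O(\log(1/\delta))$. So we can fix $\delta\le1/3$, depending only on $q$ and $\eps$, such that $k=k(\delta)$ satisfies $27(k+1)\delta\sqrt q\le\eps$. Let $c_2$ be the constant of Theorem~\ref{T:llt} for this $\delta$, and put $c_3=c_2/2$. We assume from now on that $h$ is large in terms of $q$ and $\eps$. Then $n$ is large and $h=O(n)$. The Weil bound gives $n\le3h\sqrt q$, so that
\begin{equation}\label{eq:room}
\eps h\ge9(k+1)\delta n .
\end{equation}

Choose $S\subseteq Y(\Fq)$ with $\nu\equiv N\bmod2$, and put $t=N-n$ and $b=2(g-2h+1)$. Then $t\equiv s\bmod2$ and $|t|\le c_2s$. By \eqref{eq:cover}, it suffices to find a character $\chi$ such that
\begin{equation}\label{eq:goal}
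\begin{gathered}
\text{the conductor of $\chi$ has degree $b$, and the rational points}\\
\text{at which $\chi$ ramifies are those outside $S$,}
\end{gathered}
\end{equation}
and such that $\sum_{P\in S}\chi(P)=t$.

Let $b_*$ be the smallest even integer with $\eta(b_*)\le e^{-\delta s}$, where $\eta$ is as in Proposition~\ref{P:bias}. Then
\begin{equation}\label{eq:bstar}
\frac{b_*}2=\frac r{\log_2q}+\frac{\delta s}{\log q}+O(\log n)\le\frac r{\log_2q}+2\delta n .
\end{equation}
On the other hand, \eqref{eq:room} and the hypothesis on $g$ give
\begin{equation}\label{eq:b}
\frac b2\ge\frac r{\log_2q}+9(k+1)\delta n .
\end{equation}
We now define independent random characters $\chi_0,\dots,\chi_k$, and we write $x_l=(\chi_l(P))_{P\in S}$.

Suppose first that $r\ge2\delta n$. By \eqref{eq:bstar} and \eqref{eq:b} we have $b\ge b_*$. We let $\chi_0$ be the random character that Proposition~\ref{P:bias} attaches to $S$ and $b$, so that $x_0$ is $e^{-\delta s}$-biased. Since $n$ is large, the group $U$ of Lemma~\ref{L:unram} has dimension at least $\delta s$. By Lemma~\ref{L:regular} it contains a $\delta$-regular subgroup $W$. We choose each of $\chi_1,\dots,\chi_k$ uniformly among the unramified characters whose vector lies in $W$. Then $x_0,\dots,x_k$ satisfy hypothesis (b) of Theorem~\ref{T:llt}. The product $\chi_0\cdots\chi_k$ has the same conductor as $\chi_0$, so it always satisfies \eqref{eq:goal}.

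Suppose next that $r<2\delta n$. Then $b_*\le8\delta n$ by \eqref{eq:bstar}. Since $n$ is large, \eqref{eq:b} gives $b\ge(k+1)(b_*+2k+4)$. Put
\[
b_l=b_*+2l\quad\text{for $1\le l\le k$},\qquad\text{and}\qquad b_0=b-b_1-\dots-b_k .
\]
These integers are even and at least $b_*$, and $b_0\ge b_k+4$. We let $\chi_0$ be the random character that Proposition~\ref{P:bias} attaches to $S$ and $b_0$. For $1\le l\le k$, we let $\chi_l$ be the one that it attaches to the full set $Y(\Fq)$ and $b_l$. All the vectors $x_l$ are then $e^{-\delta s}$-biased, so hypothesis (a) of Theorem~\ref{T:llt} holds. The non-rational places at which $\chi_0,\dots,\chi_k$ ramify have pairwise distinct degrees. Hence the conductors have disjoint supports, the conductor of $\chi_0\cdots\chi_k$ is their sum, and this product again always satisfies \eqref{eq:goal}.

In both cases, Theorem~\ref{T:llt} shows that $\chi=\chi_0\cdots\chi_k$ satisfies $\sum_{P\in S}\chi(P)=t$ with positive probability.
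\end{proof}

It remains to supply base curves whose numbers of points leave no large gaps. They are found among the Shimura curves studied by Ihara.

\begin{lemma}[{\cite[\S3.3]{EHKPWZ}}]\label{L:shimura}
If $q$ is a square, there is a sequence of curves $Y_i/\Fq$, of genus $h_i$ and with $n_i$ rational points, such that $h_i\to\infty$, $h_{i+1}/h_i\to1$, and $n_i\ge(\sqrt q-1)(h_i-1)$ for all $i$. \qed
\end{lemma}

In the cited construction, the $Y_i$ are unramified covers of a fixed curve $X_0$ of genus $g_0\ge2$. Their degrees $d_i$ satisfy $d_i\to\infty$ and $d_{i+1}/d_i\to1$, and a fixed set of at least $(\sqrt q-1)(g_0-1)$ rational points of $X_0$ splits completely in each of them.

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}}]
Let $Y_i$ be as in Lemma~\ref{L:shimura}. By the Drinfeld--Vl\u adu\c t bound we have $n_i/h_i\to\sqrt q-1$, so $n_i\to\infty$ and $n_{i+1}/n_i\to1$. For a large integer $N$, let $i$ be the largest index with $n_i\le N$. As $N\to\infty$ we have $h_i\to\infty$ and $N/n_i\to1$, and we always have $h_i\le1+N/(\sqrt q-1)$.

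Fix $\eps'>0$, and apply Proposition~\ref{P:covers} to $Y_i$ with $\eps'$ in place of $\eps$. Using \eqref{eq:rank}, we find an $N_0$ such that $N\in\M_q(g)$ whenever
\begin{equation}\label{eq:final}
N\ge N_0\qquad\text{and}\qquad g\ge(2+\sigma_q+\eps')\Bigl(1+\frac N{\sqrt q-1}\Bigr).
\end{equation}
By Theorem~\ref{T:log}, the integers from $0$ to $N_0$ lie in $\M_q(g)$ for all large $g$. Hence $\alpha(q)\ge(\sqrt q-1)/(2+\sigma_q+\eps')$, and we let $\eps'$ tend to $0$.
\end{proof}

\subsection{Remarks on the constant}\label{SS:remarks}

The result can also be read with $N$ as the main variable. Let $G_q(N)$ be the smallest $G$ such that every genus $g\ge G$ carries a curve over $\Fq$ with exactly $N$ points. For square $q$ and $N\to\infty$, the Drinfeld--Vl\u adu\c t bound and \eqref{eq:final} give
\[
\bigl(1-o(1)\bigr)\frac N{\sqrt q-1}\le G_q(N)\le\bigl(2+\sigma_q+o(1)\bigr)\frac N{\sqrt q-1}.
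\]

The term $\sigma_q$ enters only through \eqref{eq:rank}. For a sequence as in Lemma~\ref{L:shimura} whose $2$-ranks are $o(h_i)$, the same proof gives $\alpha(q)\ge(\sqrt q-1)/2$. The factor $2$ cannot be removed by the argument given here, since our covers at least double the quantity $h-1$ while changing the number of points only by a small proportion. We do not know whether $\alpha(q)=\sqrt q-1$ for square $q$. This would imply that $N_q(g)/g$ tends to $\sqrt q-1$, which is itself an open question.

\end{document}
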